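# A short proof of the scaling limit for structured Wright–Fisher populations with bottlenecks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai Pra, Etheridge, Koskela and Wilke-Berenguer proved that the allele frequencies of a structured Wright–Fisher population with drastic bottlenecks converge to the unique strong solution of a jump SDE. We give a short proof. Given the schedule of bottlenecks, the moments of the process are computed by products of matrices of fixed size. These products converge, and in the topology of the theorem convergence of moments is enough. The same argument treats soft bottlenecks and their genealogies.

## 1. Previous work and what is new

The main theorem of [1] is its Theorem 1, stated below as Theorem A. It extends a one-deme result of González Casanova, Miró Pina and Siri-Jégousse [2], who introduced the distance $d_\lambda$. The only proof I know is the one in [1], which has four parts:

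1. an estimate that excludes bottlenecks near the time horizon;
2. a comparison with two auxiliary processes, through a random time change;
3. convergence of generators, followed by the approximation theorem for Feller processes;
4. an appendix on well-posedness and the Feller property, using martingale problems for Lévy-type operators and Yamada–Watanabe theory with jumps.

**What is new** is a proof of the full theorem that needs none of these four parts, and no tightness argument. One cumulant formula shows that a generation acts on polynomials by a matrix that is itself polynomial in the inverse deme sizes. Its linear term gives the diffusion, and its continuity gives the jumps. We do not assume the classical diffusion approximation, and we use no result of [1] or [2].

The proof also removes a simplification made in [1], where the frequencies in unaffected demes are frozen during a bottleneck even for finite $N$.

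The individual tools are known.

- The action of Wright–Fisher sampling on polynomials goes back to Feller [3]. See [4, 5] for polynomial processes in general.
- The passage from finite-dimensional distributions to convergence in measure appears in [6, 7]. We prove the case we need.
- Inserting finitely many jumps into a diffusion is the usual interlacing construction [8].
- Conditioning on catastrophe times is used, for a different model, in [9].

Besides textbook probability and Itô calculus, the proof quotes two facts about SDEs *without* jumps [8, Chapter IV]. Bounded continuous coefficients give a weak solution. Weak existence and pathwise uniqueness give a unique strong solution [10].

Section 3 is the entire proof. Section 4 treats the other theorems of [1], and Section 5 explains three points where the printed statements need care.

## 2. The theorem

**The model.** Fix $D\ge1$ and weights $\omega_i>0$ with sum $1$. Fix integers $c_{ij}\ge0$ with $c_{ii}=0$ and $c_i:=\sum_jc_{ij}=\sum_jc_{ji}$. Fix also $\gamma>0$, a probability law $L$ on $\mathbb N=\{1,2,\dots\}$, and $F:\mathbb N\to\mathbb N$ with $F\ge\max_ic_i$.

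Deme $i$ normally has $\omega_iN$ individuals. For $k=1,2,\dots$ in turn, there are $s_k^N$ normal generations, followed by a bottleneck of $l_k^N$ generations in which deme $\beta_k^N$ has sizes $F(1),\dots,F(l_k^N)$. The variables in the *schedule* $\mathcal E^N=(s_k^N,l_k^N,\beta_k^N)_k$ are independent of each other and of the initial state. The $s_k^N$ are geometric with parameter $\gamma/N$, the $\beta_k^N$ are uniform on $\{1,\dots,D\}$, and the common law of the $l_k^N$ tends to $L$.

Individuals carry allele $0$ or $1$. In each generation, each deme produces as many offspring as its new size. Each offspring copies the allele of an independent uniform parent in that deme. Then $c_{ij}$ offspring, chosen uniformly without replacement, move from $i$ to $j$. Let $X^N(g)\in K:=[0,1]^D$ be the frequencies of allele $1$ in generation $g$.

**The limit.** A bottleneck in deme $i$ has the following family structure. Generation $1$ consists of $F(1)-c_i$ founders of origin $i$, and $c_{ji}$ founders of origin $j$ for each $j\ne i$. In generation $g\ge2$, each of $F(g)-c_i$ individuals joins the family of an independent uniform member of generation $g-1$, and $c_{ji}$ new founders of origin $j$ arrive.

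Let $a_{jm}$ be the size in generation $\tau$ of the $m$-th family of origin $j$, and let $A^{(i)}(\tau,\cdot)$ be the law of $a=(a_{jm})$. For $u\in[0,1]^{D\times\mathbb N}$ put
$$
\Psi(x;\tau,a,u)=\sum_{j,m}\frac{a_{jm}}{F(\tau)}\mathbf 1_{\{u_{jm}\le x_j\}}\in[0,1],
\qquad b_i(x)=\sum_jc_{ji}(x_j-x_i).
$$
The limiting equation is
$$
dX_i=\frac{b_i(X)}{\omega_i}\,dt+\sqrt{\frac{X_i(1-X_i)}{\omega_i}}\,dB_i
+\int\big(\Psi(X(t-);\tau,a,u)-X_i(t-)\big)\,\mathcal N_i(dt,d\tau,da,du).\tag{1}
$$
The $B_i$ are Brownian motions, and $\mathcal N_i$ is a Poisson measure of intensity $\frac\gamma D\,dt\,L(d\tau)A^{(i)}(\tau,da)\,du$. These and $X(0)$ are independent. The factor $1/D$ belongs in the intensity, as in the generator in [1]; see Section 5(a).

**The topology.** For càdlàg paths on $[0,T]$, let
$$
\bar d_\lambda(x,y)=\inf_{A,f}\Big\{\sup_{t\in A}|x(t)-y(f(t))|\vee\|f-\mathrm{id}\|_\infty\vee\lambda([0,T]\setminus A)\vee|x(T)-y(T)|\Big\}.
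$$
Here $\lambda$ is Lebesgue measure, $A$ ranges over nonempty finite unions of intervals $[v,w)\subset[0,T]$, and $f$ ranges over increasing homeomorphisms of $[0,T]$. Put $d_\lambda(x,y)=\frac12(\bar d_\lambda(x,y)+\bar d_\lambda(y,x))$. A set is open if it contains a $d_\lambda$-ball about each of its points.

> **Theorem A.** Equation (1) has a pathwise unique strong solution $X$ in $K$. If $X^N(0)\Rightarrow X(0)$, then for every $T>0$,
> $$\big(X^N(\lfloor Nt\rfloor)\big)_{0\le t\le T}\Longrightarrow (X(t))_{0\le t\le T}$$
> in the topology induced by $d_\lambda$. This holds whether or not unaffected demes are frozen during bottlenecks.

## 3. Proof

Let $\mathcal P_n$ be the finite-dimensional space of polynomials on $K$ of total degree at most $n$, with the supremum norm. It is preserved by
$$
G_i=b_i(x)\,\partial_i+\tfrac12x_i(1-x_i)\,\partial_i^2
\qquad\text{and}\qquad G=\sum_iG_i/\omega_i .
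$$
Thus $e^{tG}$ is an ordinary matrix exponential on $\mathcal P_n$.

### One generation

Suppose that the current frequencies are $x$ and that the next generation has deme sizes $r_i=1/h_i$. Migrants are chosen independently of their alleles, so the next frequencies are
$$
\xi_i=h_i\Big(\mathrm{Bin}(r_i-c_i,x_i)+\sum_j\mathrm{Bin}(c_{ji},x_j)\Big),
$$
with all binomials independent. We also allow $h_i=0$, meaning that deme $i$ is frozen: $\xi_i=x_i$. Write $W(h)f(x)=\mathbb Ef(\xi)$.

**Lemma 1.** *$W(h)$ preserves $\mathcal P_n$. Its matrix on $\mathcal P_n$ is a polynomial in $h$, and*
$$
W(h)=I+\sum_ih_iG_i+O(|h|^2).\tag{2}
$$

*Proof.* The $k$-th cumulant $q_k(p)$ of a Bernoulli($p$) variable is a polynomial of degree at most $k$, with $q_1=p$ and $q_2=p(1-p)$. Cumulants add over independent summands, so the $k$-th cumulant of $\xi_i$ is
$$
\kappa_k=h_i^{k-1}q_k(x_i)+h_i^k\sum_jc_{ji}\big(q_k(x_j)-q_k(x_i)\big).
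$$
This also holds for $h_i=0$, with $0^0=1$.

Now $\mathbb E\xi_i^m=\sum_\pi\prod_{S\in\pi}\kappa_{|S|}$, where $\pi$ runs over the partitions of $\{1,\dots,m\}$. This is a polynomial in $(h_i,x)$ of degree at most $m$ in $x$. The term indexed by $\pi$ is divisible by $h_i^{m-|\pi|}$. Hence, modulo $h_i^2$,
$$
\mathbb E\xi_i^m\equiv(x_i+h_ib_i(x))^m+\binom m2h_i\,x_i^{m-1}(1-x_i)\equiv x_i^m+h_iG_ix_i^m .
$$
The $\xi_i$ are independent, so multiplying over $i$ proves the lemma for every monomial. ∎

### The limit process

List the atoms of $\mathcal N_1,\dots,\mathcal N_D$ in time order. Let the $k$-th have time $\sigma_k$, length $\tau=l_k$ and deme $\beta_k$. Put $\sigma_0=0$ and $\mathcal E=(\sigma_k,l_k,\beta_k)_{k\ge1}$. With $e_i$ the $i$-th unit vector, define
$$
J_k=W\big(e_{\beta_k}/F(1)\big)\cdots W\big(e_{\beta_k}/F(l_k)\big).
$$
If $\sigma_p<\dots<\sigma_q$ are the atom times in $(s,t]$, define
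$$
U_{s,t}=e^{(\sigma_p-s)G}J_p\,e^{(\sigma_{p+1}-\sigma_p)G}J_{p+1}\cdots J_q\,e^{(t-\sigma_q)G}.\tag{3}
$$
If there are none, put $U_{s,t}=e^{(t-s)G}$.

**Lemma 2.** *Equation (1) has a pathwise unique strong solution in $K$. For $f\in\mathcal P_n$ and $s<t$,*
$$
\mathbb E\big[f(X(t))\mid\mathcal E,\ (X(v))_{v\le s}\big]=U_{s,t}f(X(s)).
$$

*Proof.* First omit the jumps. Extend the coefficients to $\mathbb R^D$ by composing with the projection onto $K$. They are bounded and continuous, so a weak solution $Z$ exists. Where $Z_i<0$, its noise vanishes and its drift is nonnegative, so $Z_i$ cannot become negative. Likewise $Z_i\le1$.

Uniqueness follows by the argument of [10]. The difference $\Delta$ of two solutions with the same start and noise satisfies $d\langle\Delta_i\rangle\le\omega_i^{-1}|\Delta_i|\,dt$. Apply Itô's formula to $\phi(\Delta_i)$, where $\phi(z)=\sqrt{z^2+\varepsilon^2}$. We have $|\phi'|\le1$, while $|z|\phi''(z)$ is at most $1$ and tends to $0$ pointwise as $\varepsilon\to0$. In the limit,
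$$
\mathbb E|\Delta_i(t)|\le C\int_0^t\sum_j\mathbb E|\Delta_j(v)|\,dv .
$$
Gronwall's inequality gives $\Delta=0$, and the same argument works up to a stopping time. So the equation without jumps has a unique strong solution. By Itô's formula, $v\mapsto(e^{(t-v)G}f)(Z(v))$ is a martingale on $[0,t]$. Hence $Z$ has transition operator $e^{tG}$ on $\mathcal P_n$.

Now restore the jumps, whose total rate $\gamma$ is finite. A process solves (1) exactly when it solves the equation without jumps on each $[\sigma_{k-1},\sigma_k)$ and, at time $\sigma_k$, has coordinate $\beta_k$ replaced by $\Psi$. Induction on $k$ gives strong existence and pathwise uniqueness.

Given $\mathcal E$, the Brownian motions and the marks $(a,u)$ of the different atoms are still independent. It therefore remains to show that the $k$-th jump has operator $J_k$. Let $i=\beta_k$ and let $x$ be the state before the jump. In the family construction, give family $(j,m)$ allele $1$ when $u_{jm}\le x_j$. The final frequency is then $\Psi$. In generation $g$, given the earlier generations, the alleles are independent. Each of the $F(g)-c_i$ residents has allele $1$ with probability equal to the previous frequency, which is $x_i$ when $g=1$. Each immigrant from $j$ has it with probability $x_j$. This is precisely the step $W(e_i/F(g))$. ∎

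### The topology

**Lemma 3.** *Let $Y^N$ and $Y$ be càdlàg processes on $[0,T]$ with values in a fixed compact subset of a Euclidean space. If all finite-dimensional distributions converge, then $Y^N\Rightarrow Y$ for $d_\lambda$.*

*Proof.* Consider the norm $\|x\|_*=\int_0^T|x(t)|\,dt+|x(T)|$. For $0<\varepsilon<\min(1,T)$,
$$
\|x-y\|_*<\varepsilon^2\quad\text{implies}\quad d_\lambda(x,y)\le\varepsilon.\tag{4}
$$
Indeed, $|x-y|$ is Riemann integrable, so on $[0,T)$ it lies below a right-continuous step function $w$ with $\int w<\varepsilon^2$. Take $f=\mathrm{id}$ and $A=\{w\le\varepsilon\}$. The complement of $A$ has measure less than $\varepsilon$ by Markov's inequality, which gives (4). It therefore suffices to prove weak convergence for $\|\cdot\|_*$.

Let $\pi_mx(t)=x(\frac Tm\lfloor mt/T\rfloor)$. Then $\pi_mx(T)=x(T)$, and $\pi_mx\to x$ at continuity points, so $\|x-\pi_mx\|_*\to0$. In particular, our processes are Borel random elements for this norm. For bounded $1$-Lipschitz $\Phi$,
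$$
|\mathbb E\Phi(Y^N)-\mathbb E\Phi(Y)|\le
\mathbb E\|Y^N-\pi_mY^N\|_*+|\mathbb E\Phi(\pi_mY^N)-\mathbb E\Phi(\pi_mY)|+\mathbb E\|Y-\pi_mY\|_* .
$$
Let $N\to\infty$. The middle term tends to $0$, because it involves only $m+1$ times. The first term equals $\int_0^T\mathbb E|Y^N(t)-\pi_mY^N(t)|\,dt$. It tends to the third, by convergence of two-time distributions and bounded convergence. Finally, the third term tends to $0$ as $m\to\infty$. ∎

### Proof of Theorem A

Put $Y^N(t)=X^N(\lfloor Nt\rfloor)$. By Lemmas 2 and 3 and the Stone–Weierstrass theorem, it suffices to show that
$$
\mathbb E\prod_{r=0}^mf_r(Y^N(t_r))\longrightarrow\mathbb E\prod_{r=0}^mf_r(X(t_r))\tag{5}
$$
for polynomials $f_r$ and times $0=t_0<\dots<t_m$. We work in $\mathcal P_n$ with $n=\sum_r\deg f_r$.

Each $s_k^N/N$ converges in law to an exponential variable of rate $\gamma$. By Skorokhod's representation theorem, we may couple the schedules so that almost surely
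$$
(s_k^N/N,\ l_k^N,\ \beta_k^N)\to(\sigma_k-\sigma_{k-1},\ l_k,\ \beta_k)\quad\text{for every }k.
$$
Almost surely, also, $\sigma_k\to\infty$ and no $t_r$ is an atom time. Fix such a realisation. The $k$-th bottleneck eventually has length $l_k$ and location $\beta_k$, and both its endpoints, divided by $N$, tend to $\sigma_k$.

Given its schedule, $X^N$ is a time-inhomogeneous Markov chain. Let $s<t$ be consecutive times among the $t_r$. The transition operator $U^N_{s,t}$ of $Y^N$ is the product of the matrices $W(h)$ for generations $\lfloor Ns\rfloor+1,\dots,\lfloor Nt\rfloor$. For large $N$, these generations consist of the whole of bottlenecks $p,\dots,q$ from (3) and the normal stretches around them. Lemma 1 handles both kinds of factor.

- A normal stretch of $g_N$ generations, with $g_N/N\to v$, contributes $(I+G/N+O(N^{-2}))^{g_N}\to e^{vG}$.
- The $k$-th bottleneck contributes $l_k$ factors, with $h=e_{\beta_k}/F(g)+O(1/N)$ for $g=1,\dots,l_k$. The error is zero in the frozen model. By continuity of $W$, their product tends to $J_k$.

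Hence $U^N_{s,t}\to U_{s,t}$. If $\mu^N$ is the law of $X^N(0)$, the Markov property gives
$$
\mathbb E\Big[\prod_rf_r(Y^N(t_r))\,\Big|\,\mathcal E^N\Big]
=\int f_0\,U^N_{t_0,t_1}\Big(f_1\,U^N_{t_1,t_2}\big(\cdots U^N_{t_{m-1},t_m}f_m\big)\Big)\,d\mu^N .
$$
The integrand converges uniformly on $K$, and $\mu^N$ converges weakly. By Lemma 2, the limit is $\mathbb E[\prod_rf_r(X(t_r))\mid\mathcal E]$. Bounded convergence gives (5). ∎

## 4. Soft bottlenecks, genealogies and duality

In the soft regime, the lengths $l_k^N=o(N)$ are deterministic and the affected deme has sizes $F_k^N(g)$ for $0\le g<l_k^N$. Assume that, for each $k$,
$$
\sum_g1/F_k^N(g)\to\alpha\in(0,\infty),\qquad\min_gF_k^N(g)\to\infty.\tag{S}
$$
Section 5(c) compares this with the hypothesis in [1].

Consider partitions of a finite sample whose blocks are marked by demes. Let $Q_i$ be the rate matrix under which each pair of blocks marked $i$ merges at rate $1$, and each block marked $i$ takes mark $j$ at rate $c_{ji}$. Put $Q=\sum_iQ_i/\omega_i$.

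Start the $Q_i$-coalescent from infinitely many singletons marked $i$. Let $(p_{jm})_m$ be the asymptotic frequencies of the blocks marked $j$ at time $\alpha$. These are the Donnelly–Tavaré family sizes [11], and $\sum_{j,m}p_{jm}=1$.

> **Theorem B** (compare [1, Theorems 3 and 4]). Assume (S).
>
> (i) Theorem A holds with the random weights $a_{jm}/F(\tau)$ replaced by $p_{jm}$.
>
> (ii) Read the schedule backwards in time, as in [1]. If the initial states converge in law, the marked ancestral partition at generation $\lfloor Nt\rfloor$ converges for $d_\lambda$ to the chain with rate matrix $Q+\frac\gamma D\sum_i(e^{\alpha Q_i}-I)$.

*Proof.* (i) For a monomial $x^{\mathbf n}$,
$$
G_ix^{\mathbf n}=\binom{n_i}2\big(x^{\mathbf n-e_i}-x^{\mathbf n}\big)+\sum_jc_{ji}n_i\big(x^{\mathbf n-e_i+e_j}-x^{\mathbf n}\big).\tag{6}
$$
So, in the monomial basis, $G_i$ is the rate matrix of the block counts of the $Q_i$-coalescent.

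At time $\alpha$, give each block marked $j$ allele $1$ with probability $x_j$, independently. The alleles of individuals $1,2,\dots$ are exchangeable, with limiting frequency $\Psi$. Hence $\mathbb E\Psi^m$ is the probability that the first $m$ all have allele $1$. By (6), this equals $e^{\alpha G_i}x_i^m$. Both the jump operator and $G_i$ commute with multiplication by $x_j$ for $j\ne i$. Lemma 2 therefore holds with $J_k=e^{\alpha G_{\beta_k}}$. Since $\alpha$ was arbitrary, every $e^{tG_i}$ with $t\ge0$ is a contraction.

Put $i=\beta_k$ and $\varepsilon_g=1/F_k^N(g)$. By (2), the $g$-th factor of the $k$-th bottleneck is $e^{\varepsilon_gG_i}+O(\varepsilon_g^2+1/N)$. Errors at most add in products of contractions. The whole bottleneck thus contributes
$$
\exp\Big(G_i\sum_g\varepsilon_g\Big)+O\Big(\sum_g\varepsilon_g^2+l_k^N/N\Big)\longrightarrow e^{\alpha G_i}.
$$
The rest of the proof of Theorem A is unchanged.

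(ii) A backward step from inverse sizes $h$ to inverse sizes $h'$ has matrix $M(h)C(h')$. Here $M$ undoes migration, and $C$ merges blocks that choose the same parent. The ancestors in deme $i$ form a uniform sample without replacement, so each was born in $j\ne i$ with probability $c_{ji}h_i$. A pair born in $i$ shares a parent with probability $h_i'$. Two simultaneous events have probability of second order. Hence, as $h\to0$,
$$
M(h),\,C(h)=I+O(|h|),\qquad C(h)M(h)=I+\sum_ih_iQ_i+O(|h|^2).
$$
A product of steps regroups into one factor $C(h)M(h)$ for each intermediate generation, and two boundary factors that tend to $I$. As in (i), the conditional transition matrices converge to (3), with $Q$ in place of $G$ and $e^{\alpha Q_{\beta_k}}$ in place of $J_k$. These are the transition matrices of the stated chain, given its bottleneck times and locations. Averaging over schedules gives convergence of finite-dimensional distributions. Embed the finite state space in a Euclidean space with unit distances, and apply Lemma 3.

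For partitions, [1] replaces the first term of $\bar d_\lambda$ by
$$
\int_0^\infty e^{-v}\sup_{t\in A}|x(t\wedge v)-y(f(t)\wedge v)|\,dv .
$$
With $f=\mathrm{id}$ and $A=\{t<T:x(t)=y(t)\}$, the integrand vanishes unless $v\in[0,T]\setminus A$. So (4) holds for this variant too. ∎

**Duality** ([1, Theorems 2 and 5]). In either regime, let $\bar J_i$ be the mean jump operator in deme $i$. Itô's formula gives $\mathbb E_xf(X(t))=e^{tH}f(x)$ on $\mathcal P_n$, where $H=G+\frac\gamma D\sum_i(\bar J_i-I)$.

Expanding $\Psi^{n_i}$ gives $\bar J_ix^{\mathbf n}=\mathbb Ex^{\mathbf n'}$, with $\mathbf n'$ obtained as follows. Each of the $n_i$ lineages independently picks a family according to its relative size. Lineages in the same family merge and move to its deme of origin. Together with (6), this identifies the matrix of $H$ with the rate matrix of the block-counting process $\mathbf N$ of [1]. Hence
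$$
\mathbb E_x\big[X(t)^{\mathbf n}\big]=\mathbb E_{\mathbf n}\big[x^{\mathbf N(t)}\big].
$$

## 5. Three points about the printed statements

**(a) The factor $1/D$.** The SDE displayed in [1, Theorem 1] has intensity $\gamma\,dt$ and a factor $1/D$ in front of the jump integral. The generator, proof and dual process in [1] all use full jumps at rate $\gamma/D$, as in (1).

The display is a misprint. Take $D=2$, no migration and $F\equiv1$. In the limit of the model, $\mathbb E[X_i(1-X_i)]$ decays at rate $1/\omega_i+\gamma/2$, whereas the literal display gives $1/\omega_i+\gamma/4$. In Theorem B(i) we likewise follow the generator in [1].

**(b) The triangle inequality.** Although $d_\lambda$ is called a metric in [1], it fails the triangle inequality. Take $T=1$ and let $x_p$ be the indicator of $\bigcup_{k=0}^{m-1}[k/m,(k+p)/m)$. Consecutive paths in the list $x_0,\ x_{1/m},\ x_{1-1/m},\ x_1$ are within $1/m$ of each other: use $f=\mathrm{id}$ for the outer pairs and a piecewise linear time change for the middle pair. Yet $d_\lambda(x_0,x_1)=1$.

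Our proof uses only (4), and the topology is still the intended one. For $K$-valued paths, $d_\lambda(x_n,x)\to0$ gives time changes $f_n\to\mathrm{id}$ such that $x_n-x\circ f_n\to0$ in measure, and it gives $x_n(T)\to x(T)$. Since $x\circ f_n\to x$ at continuity points, $\|x_n-x\|_*\to0$. By (4), the topology is therefore exactly that of convergence in measure together with convergence at $T$.

**(c) The soft hypothesis.** Assumption S.3 of [1] asks that $F_k^N(\lfloor l_k^Nt\rfloor)/l_k^N\to\varphi(t)$ for each $t$. There $l_k^N\to\infty$, the function $\varphi$ is continuous and positive, and $\alpha=\int_0^1dt/\varphi(t)$. If the convergence is uniform, or if the ratios are merely bounded away from zero, then (S) follows by bounded convergence.

Pointwise convergence alone is not enough for the conclusions. Take $D=1$, $F_k^N(1)=1$, and $F_k^N(g)=l_k^N$ for all other $g$. Then S.3 holds with $\varphi\equiv1$, but every bottleneck merges all lineages. This issue does not affect Theorem A.
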